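\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title{One arm suffices: scaling limits of the gradient percolation front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Nolin's theorem that the gradient percolation front, rescaled by its characteristic length, has non-trivial subsequential scaling limits. The theorem is deduced from one elementary one-arm bound and the Harris and BK inequalities. It requires no regularity estimate for the correlation length and no conditioning on extremal crossings.
\end{abstract}

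\section{Introduction}

Near-critical percolation on the triangular lattice is governed by a single length $L(p)$. Below this length, crossing probabilities are bounded away from $0$ and $1$, and above it one color dominates. Finer information comes from Kesten's scaling relations \cite{Ke} and Smirnov's theorem \cite{Sm}, which lead to $L(p)=|p-1/2|^{-4/3+o(1)}$ \cite{SW}.

In gradient percolation, introduced in \cite{SRG}, the density of black sites falls linearly from $1$ to $0$ across a strip of width $2N$, and a front separates the black phase from the white one. Nolin proved in \cite{N1} that its fluctuations are of order $N^{4/7+o(1)}$. In \cite{N3} he defined an exact scale $\sigma_N$, and showed that the fronts divided by $\sigma_N$ have relatively compact laws and non-trivial limits. Later, Garban, Pete and Schramm \cite{GPS} constructed the limit of the whole configuration in the quad-crossing space, and the sharp arm asymptotics of \cite{DGLZ} now give $\sigma_N\asymp N^{4/7}$. Both of these works rely on conformal invariance.

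The proof in \cite{N3} starts from two-sided power bounds on $L(p)/L(p')$, obtained from four-arm estimates. These bounds are used to localize the front, through a case analysis. They are used again to show that a long sub-strip is crossed by only one interface, by conditioning on the highest crossing and gluing it to the bottom. Finally, they provide the crossing estimates needed for the theorem of Aizenman and Burchard \cite{AB}.

Our aim is to obtain the same result (Theorem \ref{main} and Proposition \ref{nosegment}) more directly, from two observations. First, the front carries an infinite path of each color, so at any place it is enough to block the locally rarer color. Moving away from the critical line only makes this easier. Monotonicity therefore replaces the regularity of $L$, and localization becomes a union bound. Second, where the front runs backwards, a white crossing lies below a black one. This forces two increasing events to occur disjointly, and one application of the BK inequality replaces the uniqueness argument (Lemma \ref{backward}).

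We then conclude with the Arzel\`a--Ascoli theorem. The reparametrization used there comes from \cite{AB}, and it is known that bounds in fixed annuli suffice for this purpose (see the second exercise sheet of \cite{W}, and \cite{Ab}). We also spell out the passage from finite pieces to the bi-infinite curve, which \cite{N3} leaves to a diagonal argument.

Both fluctuation bounds of \cite{N3} are recovered as well (Propositions \ref{local} and \ref{lower}). Four-arm estimates are invoked only at the very end, to extend the lower bound to heights beyond $\sigma_N$. We do not revisit the estimates of \cite{N3} on uniqueness and on the length of the front, since our construction uses neither.

\section{The front at its characteristic length}

\subsection{Percolation prerequisites}

We consider site percolation on the triangular lattice. Coordinates $(x,y)$ refer to the basis $(1,e^{i\pi/3})$, and distances to the supremum norm in these coordinates. We write $S_r(z)=z+[-r,r]^2$, and $\mathcal{C}_H(R)$ for the event that a black path in the parallelogram $R$ joins its left and right sides.

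Fix any $\epsilon\in(0,1/2)$. Constants may depend on $\epsilon$ but never on $N$, and $c,C>0$ may change from line to line. For $p<1/2$, let
\[
L(p)=\min\{n\geq1 : \PP_p(\mathcal{C}_H([0,n]^2))\leq\epsilon\}.
\]
This function is finite and non-decreasing, and it tends to infinity as $p\uparrow1/2$. Besides the Harris and BK inequalities for product measures, we use two classical facts, which are also part of the background assumed in \cite{N3}.

\begin{enumerate}
\item \emph{Russo--Seymour--Welsh bounds} \cite[Section 3.2]{N2}. For each integer $k\geq1$ there is $\delta_k>0$ such that, for $p<1/2$ and $n\leq L(p)$,
\begin{equation}\label{rsw}
\PP_p(\mathcal{C}_H([0,kn]\times[0,n]))\geq\delta_k.
\end{equation}
\item \emph{Exponential decay} \cite[Lemma 39]{N2}. For $p<1/2$ and $n\geq1$,
\begin{equation}\label{decay}
\PP_p(\mathcal{C}_H([0,n]\times[0,4n]))\leq Ce^{-cn/L(p)}.
\end{equation}
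\end{enumerate}
Both hold with the two axes exchanged. For small $\epsilon$, Eq.(\ref{decay}) is a short block argument. Its published extension to all $\epsilon$ uses Kesten's theory, to compare the lengths $L$ for different values of $\epsilon$.

\subsection{Gradient percolation: setting}

Sites are colored independently, and a site at height $y\in[-N,N]$ is black with probability
\[
p(y)=\frac12-\frac{y}{2N}.
\]
Sites below this strip are black, and sites above it are white. The law $\PP$ is invariant under integer horizontal translations. It is also invariant under $z\mapsto-z$ combined with the exchange of colors, which is what we mean by \emph{symmetry}.

An \emph{interface} is a path on the dual hexagonal lattice with white sites on its left and black sites on its right. Along any arc of an interface, the white sites form a white path and the black sites form a black path. Almost surely, infinitely many columns in both directions change color only once. Hence there is exactly one bi-infinite interface, the \emph{front} $\FF_N$. It is a simple curve running from $x=-\infty$ to $x=+\infty$.

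The characteristic length of \cite{N3} is
\[
\sigma=\sigma_N=\sup\{y\in(0,N] : L(p(y))\geq y\}.
\]
Since $y\mapsto L(p(y))$ is non-increasing, it is at least $\sigma$ for $y<\sigma$, and at most $\sigma$ for $y>\sigma$. Moreover, $\sigma\to\infty$ because $L$ diverges at $1/2$, and $\sigma/N\to0$ because $L$ is finite elsewhere. Put $s=\lfloor\sigma/3\rfloor$. From now on $N$ is large enough that $s\geq3$ and $4s\leq N$. Then $3s\leq\sigma<4s$, so that
\begin{equation}\label{scale}
L(p(2s))\geq\sigma\geq L(p(4s)).
\end{equation}

\subsection{A one-arm estimate}

For a site $z$ and integers $1\leq r<r'$, let $W(z;r,r')$ be the event that a white path joins $S_r(z)$ to $\partial S_{r'}(z)$. If the front meets $S_r(z)$, then, being unbounded, it also reaches $\partial S_{r'}(z)$. Thus
\begin{equation}\label{hit}
\{\FF_N\cap S_r(z)\neq\emptyset\}\subseteq W(z;r,r'),
\end{equation}
and the same is true with black paths.

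\begin{lemma}\label{arm}
There is $\theta<1$ such that, for every site $z$ at height $y\leq0$,
\begin{align}
\PP\big(W(z;r,2r)\big)&\leq\theta &&\text{if } 1\leq r\leq s,\label{near}\\
\PP\big(W(z;s,(k+2)s)\big)&\leq\theta^{k+1} &&\text{if } y=-ks,\ k=0,1,\ldots\label{far}
\end{align}
By symmetry, the same bounds hold for black paths around $-z$.
\end{lemma}

\begin{proof}
The annulus between $S_r(z)$ and $\partial S_{2r}(z)$ is the union of four $4r\times r$ parallelograms. On $W(z;r,2r)$, one of them has a white crossing in the short direction.

If $r\leq s$, every site of the annulus is black with probability at least $p(2s)$. By Eqs.(\ref{rsw}) and (\ref{scale}) and the Harris inequality, all four parallelograms have long black crossings with probability at least $\delta_4^4$. This proves Eq.(\ref{near}), and it also bounds the probability in Eq.(\ref{far}) by $1-\delta_4^4$ for every $k$.

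If $y=-ks$ with $k\geq8$, take $r=\lfloor k/4\rfloor s$. The event in Eq.(\ref{far}) implies $W(z;r,2r)$. The sites of $S_{2r}(z)$ have height at most $-4s$, so each is white with probability at most $p(4s)$. Eqs.(\ref{decay}) and (\ref{scale}) now give the bound $Ce^{-ck}$. Together, the two bounds give Eq.(\ref{far}) for $\theta$ close enough to $1$.
\end{proof}

\subsection{Macroscopic behavior of the front}

\subsubsection*{Localization}

\begin{proposition}\label{local}
For $t,u\geq1$ and any interval $I$ of length $t\sigma$,
\[
\PP\big(\FF_N \text{ has a point with } x\in I \text{ and } |y|>u\sigma\big)\leq Cte^{-cu}.
\]
\end{proposition}

\begin{proof}
The set $I\times(-\infty,-u\sigma]$ is covered by boxes $S_s((js,-ks))$, with $k\geq u$ and at most $4t+2$ values of $j$. By Eqs.(\ref{hit}) and (\ref{far}) and symmetry, the probability is at most $2(4t+2)\sum_{k\geq u}\theta^{k+1}$.
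\end{proof}

As $te^{-cu}\leq C(t/u)e^{-cu/2}$, this contains Proposition 3 of \cite{N3}.

\subsubsection*{Backtracking}

A lattice parallelogram $R$ is \emph{crossed backwards} if an arc of an interface runs through its interior from its right side to its left side. This event depends only on the sites of $R$. Put $\eta=\prod_{k\geq1}(1-\theta^k)>0$.

\begin{lemma}\label{backward}
For every integer $m\geq2s$, the rhombus $R=[0,2m]\times[-m,m]$ is crossed backwards with probability at most $1-\eta^2$.
\end{lemma}

\begin{proof}
Consider the two increasing events
\begin{align*}
A&=\{\text{no white path in $R$ joins $\{0\}\times[-m,0]$ to the right side}\},\\
B&=\{\text{some black path in $R$ joins $\{0\}\times[0,m]$ to the right side}\}.
\end{align*}
If $A$ fails, then $W((0,-ks);s,(k+2)s)$ occurs for some $0\leq k\leq m/s$, because $(k+2)s\leq2m$ for such $k$. Hence $\PP(A)\geq\eta$, by Eq.(\ref{far}) and the Harris inequality. In the same way, $\PP(B^c)\geq\eta$.

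Suppose that $A$ occurs and that an arc crosses $R$ backwards. We claim that $A$ and $B$ occur disjointly. The arc cuts $R$ into a lower and an upper part. Because of its direction, it is bordered by a white left-right crossing $w$ in the lower part, and by a black one in the upper part. Since $A$ occurs, the arc ends above height $0$. So the black crossing realizes $B$, and $\{0\}\times[-m,0]$ lies in the lower part.

Now recolor the upper part arbitrarily. A path in $R$ can leave the lower part only from a site of $w$. A white path violating $A$ could thus be rerouted along $w$ so as to stay in the lower part, where no color has changed. This is impossible, so the sites of the lower part guarantee $A$, and the claim follows.

By the BK inequality, the probability of a backward crossing is at most
\[
\PP(A^c)+\PP(A)\PP(B)=1-\PP(A)\PP(B^c)\leq1-\eta^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{back}
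For $a\in\RR$ and $t\geq1$,
\[
\PP\big(\FF_N \text{ visits the line } x=a \text{ after the line } x=a+t\sigma\big)\leq Ce^{-c\sqrt t}.
\]
\end{proposition}

\begin{proof}
We may assume that $t$ is large. Let $m=\lfloor\sqrt t\,\sigma\rfloor+1$. There are at least $c\sqrt t$ disjoint rhombi $[j,j+2m]\times[-m,m]$, $j\in\mathbb{Z}$, between the two lines. On our event, either the front reaches $|y|\geq m$ between these lines, or all the rhombi are crossed backwards. By Proposition \ref{local}, Lemma \ref{backward} and independence, the probability is at most $Cte^{-c\sqrt t}+(1-\eta^2)^{c\sqrt t}$.
\end{proof}

\subsubsection*{Oscillations}

Arcs of a curve are called \emph{non-overlapping} if their time intervals have disjoint interiors.

\begin{proposition}\label{osc}
Let $z$ be any site, $1\leq r\leq s$ and $k\geq2$. The probability that $k$ non-overlapping arcs of $\FF_N$ meet both $S_r(z)$ and $\partial S_{2r}(z)$ is at most $\theta^{k/2}$.
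\end{proposition}

\begin{proof}
By symmetry, we may assume that $z$ has height at most $0$. The arcs contain $k$ disjoint crossings of the annulus, which cut it into $k$ sectors. Each crossing is bordered by a white path in one of its two adjacent sectors, and each sector is adjacent to two crossings. So $W(z;r,2r)$ occurs disjointly at least $k/2$ times. The BK inequality and Eq.(\ref{near}) give the result.
\end{proof}

\section{Scaling limits}

\subsection{Existence}

We use the same space of curves as \cite{N3}. Let $\mathcal{S}$ be the set of continuous curves $\gamma:\RR\to\RR^2$ whose $x$-coordinate tends to $\pm\infty$ at $\pm\infty$. For $a>0$, let $\gamma^{(a)}$ be the arc of $\gamma$ from its first visit to $x=-a$ to its last visit to $x=a$. Set
\[
d(\gamma,\tilde\gamma)=\sum_{n\geq1}2^{-n}\big(1\wedge d_0(\gamma^{(n)},\tilde\gamma^{(n)})\big),
\]
where $d_0$ is the infimum of the uniform distance over increasing reparametrizations. Curves at distance zero are identified. The rescaled front $f_N=\FF_N/\sigma_N$ is a random element of $\mathcal{S}$.

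\begin{theorem}[Nolin {\cite[Proposition 9]{N3}}]\label{main}
For every $\epsilon\in(0,1/2)$, the laws of the curves $f_N$, $N\geq1$, form a relatively compact family of probability measures on $(\mathcal{S},d)$.
\end{theorem}

\begin{proof}
Discarding finitely many $N$ does not affect the statement, and by Prohorov's theorem \cite{Bi} it suffices to prove tightness. In the first three steps, we fix an integer $n\geq1$ and $\rho\in(0,1]$.

\medskip\noindent\emph{Step 1: size.}
Suppose that $f_N^{(n)}$ leaves $S_{n+t}(0)$. Then it goes back from $x=-n$ to $x=-n-t$, or it goes back from $x=n+t$ to $x=n$, or it has a point with $|x|\leq n+t<|y|$. Propositions \ref{local} and \ref{back} give
\[
\lim_{T\to\infty}\sup_N\PP\big(f_N^{(n)}\nsubseteq S_T(0)\big)=0.
\]

\medskip\noindent\emph{Step 2: number of oscillations.}
Let $M_{n,\rho}(\gamma)$ be the largest number of non-overlapping arcs of $\gamma^{(n)}$ with diameter at least $\rho$. It is finite by uniform continuity. When $\rho\sigma\geq5$, put $r=\lfloor\rho\sigma/5\rfloor$ and cover $S_{T\sigma}(0)$ by $Q$ boxes $S_r(z)$, where $Q$ depends only on $T$ and $\rho$. An arc of diameter at least $\rho\sigma>4r$ that meets $S_r(z)$ also meets $\partial S_{2r}(z)$. Proposition \ref{osc} thus gives
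\[
\PP\big(f_N^{(n)}\subseteq S_T(0),\ M_{n,\rho}(f_N)\geq kQ\big)\leq Q\theta^{k/2}.
\]
With Step 1, this shows that the random variables $M_{n,\rho}(f_N)$ are tight.

\medskip\noindent\emph{Step 3: endpoints.}
Hitting times are not continuous under uniform convergence, and we use stationarity to control them. Let $\Delta_{n,h}(\gamma)$ be the larger diameter of the two arcs that are added to $\gamma^{(n)}$ to form $\gamma^{(n+h)}$. We claim that
\begin{equation}\label{ends}
\lim_{h\downarrow0}\sup_N\PP\big(\Delta_{n,h}(f_N)\geq\rho\big)=0.
\end{equation}
Given an integer $J\geq1$, suppose that $\sigma\geq2J$, and let $h=\lfloor\sigma/J\rfloor/\sigma\in[\frac1{2J},\frac1J]$. For $0\leq i\leq J$, consider the arc of $f_N$ between its first visits to $x=-n+(i-1)h$ and to $x=-n+ih$. By translation invariance, the diameters of these arcs all have the same law. The arcs with $i\geq1$ are non-overlapping and lie in $f_N^{(n)}$, so at most $M_{n,\rho}(f_N)$ of them have diameter at least $\rho$. Averaging over $i\geq 1$, and treating last visits in the same way, we obtain
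\[
\PP\big(\Delta_{n,1/(2J)}(f_N)\geq\rho\big)\leq2\,\EE\big[1\wedge(M_{n,\rho}(f_N)/J)\big].
\]
By Step 2, the right side is small for large $J$, uniformly in $N$. The finitely many $N$ with $\sigma<2J$ cause no difficulty, since $\Delta_{n,h}(\gamma)\downarrow0$ as $h\downarrow0$ for each fixed curve. This proves Eq.(\ref{ends}).

\medskip\noindent\emph{Step 4: compactness.}
Let $\kappa>0$. By Steps 1--3 and a union bound, there are positive numbers $T_n$, $m_{n,j}$, $h_{n,j}$ such that each $f_N$ belongs, with probability at least $1-\kappa$, to the set $K$ of curves satisfying
\[
\gamma^{(n)}\subseteq S_{T_n}(0),\qquad M_{n,1/j}(\gamma)+1\leq m_{n,j},\qquad \Delta_{n,h_{n,j}}(\gamma)\leq1/j
\]
for all integers $n,j\geq1$. It remains to show that every sequence in $K$ has a subsequence converging in $\mathcal{S}$.

Parametrize each $\gamma\in K$ so that $\gamma^{(n)}=\gamma|_{[-n,n]}$ for all $n$. The non-zero integers cut $\RR$ into compact intervals. Let $I$ be one of them, and fix $n$ with $I\subseteq[-n,n]$. Cutting $\gamma|_I$ each time the current piece reaches diameter $1/j$ divides $I$ into at most $m_{n,j}$ intervals. Let $\phi_j$ be an increasing homeomorphism of $I$ that maps these to intervals of equal length. Replace $\gamma$ on $I$ by $\gamma\circ\phi^{-1}$, where $\phi=\sum_{j\geq1}2^{-j}\phi_j$. Each piece now lasts at least $2^{-j}/m_{n,j}$, so in that amount of time $\gamma|_I$ moves by at most $2/j$. With these parametrizations, $K$ is bounded and equicontinuous on compact sets.

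By the Arzel\`a--Ascoli theorem, any sequence in $K$ has a subsequence $(\gamma_i)$ converging locally uniformly to some $\gamma$. Its $x$-coordinate is at most $-n$ on $(-\infty,-n]$ and at least $n$ on $[n,\infty)$, with equality at times $-n$ and $n$. In particular, $\gamma\in\mathcal{S}$.

Let $t_0\leq-n$ be the time of the first visit of $\gamma$ to $x=-n$. For each $j$ and all large $i$, the point $\gamma_i(t_0)$ lies to the right of $x=-n-h_{n,j}$, so $\gamma_i([t_0,-n])$ has diameter at most $1/j$. Hence $\gamma$ is constant on $[t_0,-n]$. Likewise, it is constant from time $n$ until its last visit to $x=n$. Therefore $d_0(\gamma_i^{(n)},\gamma^{(n)})\to0$ for every $n$, which means that $d(\gamma_i,\gamma)\to0$.
\end{proof}

\subsection{Non-triviality}

Let $f$ be a subsequential limit in law of $(f_N)$. The one-arm estimate already shows that $f$ is nowhere straight.

\begin{proposition}\label{nosegment}
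Almost surely, the range of $f$ contains no line segment.
\end{proposition}

\begin{proof}
Let $\rho\leq1/6$, and let $z_1,\ldots,z_l$ be points at mutual distances at least $10\rho$. The set $G$ of curves passing at distance less than $\rho$ from every $z_i$ is open in $\mathcal{S}$. Let $\hat z_i$ be a site nearest to $\sigma z_i$, and let $r=\lfloor2\rho\sigma\rfloor\leq s$. For large $N$, the boxes $S_{2r}(\hat z_i)$ are disjoint, and $f_N\in G$ implies that $\FF_N$ meets every $S_r(\hat z_i)$. By Eqs.(\ref{hit}) and (\ref{near}), symmetry and independence, $\PP(f_N\in G)\leq\theta^l$. Hence $\PP(f\in G)\leq\theta^l$.

Now fix $T$, and consider the segments in $S_T(0)$ of length at least $1/T$. Rounding their endpoints to $\rho\mathbb{Z}^2$ moves each of their points by at most $\rho/2$, and leaves $O(\rho^{-4})$ possibilities. For small $\rho$, each rounded segment carries at least $1/(20T\rho)$ points spaced by $10\rho$. So $f$ contains one of the original segments with probability $O(\rho^{-4}\theta^{1/(20T\rho)})$. Let $\rho\to0$, and then $T\to\infty$.
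\end{proof}

This completes the construction of non-trivial scaling limits. We finish with the lower bound on the fluctuations given in \cite[Remark 4]{N3}, using the blocking crossings of \cite{N1,N3}. For heights below $\sigma$, it needs no further input. For greater heights, we use two published facts \cite{Ke,N2} about the critical probability $\pi_4(n)$ of four alternating arms to distance $n$. The first is Kesten's relation,
\begin{equation}\label{kesten}
(1/2-p)\,L(p)^2\,\pi_4(L(p))\asymp1\quad\text{as } p\uparrow1/2,
\end{equation}
where $\asymp$ means equality up to constant factors. The second combines quasi-multiplicativity with the a priori four-arm bound: for some $\alpha>0$,
\begin{equation}\label{four}
\pi_4(n)\geq c\,(n'/n)^{2-\alpha}\,\pi_4(n')\quad\text{for } 1\leq n'\leq n.
\end{equation}

\begin{proposition}\label{lower}
For each $u>0$ there is $c_u>0$ such that, for all $N$ large enough (depending on $u$) and all $t\geq1$,
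\[
\PP\big(\FF_N\cap([0,t\sigma]\times\RR)\subseteq\{|y|\leq u\sigma\}\big)\leq e^{-c_ut}.
\]
Consequently, $f$ is almost surely contained in no horizontal strip.
\end{proposition}

\begin{proof}
Let $h=\lfloor u\sigma\rfloor+1$ and $\ell'=L(p(h))$. We first check that $\ell'/\sigma$ stays bounded away from $0$. If $u<1$, then $h<\sigma$ for large $N$, so $\ell'\geq\sigma$. If $u\geq1$, put $\ell=L(p(2s))\geq\max(\ell',\sigma)$. As in the proof of \cite[Lemma 1]{N3}, Eqs.(\ref{kesten}) and (\ref{four}) give
\[
3u\geq\frac h{2s}\asymp\frac{\ell^2\pi_4(\ell)}{(\ell')^2\pi_4(\ell')}\geq c\Big(\frac{\ell}{\ell'}\Big)^\alpha\geq c\Big(\frac{\sigma}{\ell'}\Big)^\alpha.
\]

Let $r=\min(s,\ell')$. The region $[0,t\sigma]\times\RR$ contains at least $t$ disjoint lattice parallelograms $[j,j+r]\times[-h,h]$, and their aspect ratio is bounded in terms of $u$. By Eq.(\ref{rsw}) at $p(h)$, each has a vertical black crossing with probability at least some $c_u>0$, independently of the others. The front cannot cross a black path, so any such crossing forces it to leave $\{|y|\leq u\sigma\}$ within the region. This proves the bound.

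Finally, the set of curves with $\gamma^{(n)}\subseteq\{|y|<u\}$ is open, so it contains $f$ with probability at most $e^{-c_un}$. Let $n\to\infty$, and then $u\to\infty$.
\end{proof}

\end{document}
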